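\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the grazing collision limit\\
for the inelastic Kac model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\small
\parbox{0.85\textwidth}{
\textbf{Abstract.} Furioli, Pulvirenti, Terraneo and Toscani showed that,
as collisions become grazing, infinite-energy solutions of the inelastic
Kac model converge, uniformly in time, to solutions of a fractional
Fokker--Planck equation. We give a short proof of their theorem, which uses
only the mean value theorem and Gronwall's lemma and needs no regularity
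estimate for the kinetic solutions. The argument also shows that their
H\"older assumption on the initial datum can be dropped.}
\end{center}

\section{Introduction}

The inelastic Kac model of Pulvirenti and Toscani \cite{PT} describes a
one-dimensional gas which loses energy in collisions. Fix $0<p\le1$. A
particle of velocity $v$ which meets a particle of velocity $w$, with
collision angle $\theta\in[-\pi/2,\pi/2]$, leaves with velocity
\[
v^*=v\cos\theta\,|\cos\theta|^p-w\sin\theta\,|\sin\theta|^p .
\]
The choice $p=0$ would give back the elastic model of Kac \cite{Kac}. If
the angles occur at the rate $b(\theta)$, where $b\ge0$ is even and
integrable, the probability density $f(v,t)$ of the velocities satisfies
\begin{equation}\label{kac}
\frac{\mathrm d}{\mathrm dt}\int_\R\varphi(v)f(v,t)\dd v
=\int_{\R^2}\int_{-\pi/2}^{\pi/2}b(\theta)
\bigl[\varphi(v^*)-\varphi(v)\bigr]f(v,t)f(w,t)\dd\theta\dd v\dd w
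\end{equation}
for all bounded continuous $\varphi$. When $f$ is even in $v$, its Fourier
transform $\widehat f(\xi,t)=\int e^{-i\xi v}f(v,t)\dd v$ therefore solves
\begin{equation}\label{kacF}
\partial_t\widehat f(\xi,t)=2\int_0^{\pi/2}b(\theta)
\Bigl[\widehat f(\xi\cos^{1+p}\theta,t)\,\widehat f(\xi\sin^{1+p}\theta,t)
-\widehat f(\xi,t)\Bigr]\dd\theta .
\end{equation}
Whatever the kernel, the symmetric stable laws
\[
\widehat M_p(\xi)=e^{-\alpha|\xi|^q},\qquad \alpha>0,\qquad
q=\frac2{1+p}\in[1,2),
\]
are steady states of \eqref{kacF}. They have infinite energy.

We are interested in the regime of very frequent collisions with very small
angles, which is formalized in \cite{FPTT} as follows.

\begin{defi}[Grazing kernels]\label{graz}
A family $\{b_\eps\}_{\eps>0}\subset L^1([-\pi/2,\pi/2])$ is called grazing
if
\begin{enumerate}[(a)]
\item each $b_\eps$ is even and nonnegative;
\item $b_\eps$ vanishes outside a set $\{0<c_\eps\le|\theta|\le d_\eps\}$,
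and $d_\eps\to0$ as $\eps\to0$;
\item $\int_0^{\pi/2}b_\eps(\theta)\sin^2\theta\dd\theta=1$.
\end{enumerate}
\end{defi}

For the elastic model with finite energy, Toscani \cite{Tos} proved that this
regime leads to the classical Fokker--Planck equation. Fournier and Godinho
\cite{FG} later obtained a rate in Wasserstein distance, uniform in time, by
a coupling argument. The inelastic case was settled by Furioli, Pulvirenti,
Terraneo and Toscani \cite{FPTT}. For data whose Fourier transform behaves
like $\widehat M_p$ at the origin and satisfies a H\"older condition, the
limit is the fractional Fokker--Planck equation
\begin{equation}\label{FP}
\partial_tf=-2\alpha\,(-\partial_v^2)^{q/2}f+(1+p)\,\partial_v(vf).
\end{equation}
Their proof, the only one we know of, regards the Kac solution $f_\eps$ as
an approximate solution of \eqref{FP}. This calls for H\"older bounds on
$\xi^{1-q}\partial_\xi\widehat f_\eps$, uniform in $\eps$ and $t$, which are
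obtained by induction along the Wild expansion. The remainder is then
estimated in three parts and integrated along characteristics.

The purpose of this note is to prove the same result (Theorem \ref{main})
by exchanging the roles of the two equations. We regard the solution of
\eqref{FP} as an approximate solution of the Kac equation. Since it is
explicit, its residual is given by one formula involving only the initial
datum, and this residual decays like $e^{-2t}$. Since the Kac equation does
not amplify errors, the theorem follows. The Wild expansion, the propagation
of regularity and the integration along characteristics all disappear. With a
few more lines, so does the H\"older assumption (Proposition \ref{rough}).

The tools are classical. Using a power of $|\xi|$ as the variable and
factoring out the equilibrium are devices of Bobylev \cite{Bob}; see also
\cite[Sections 2 and 3]{BCG}. The distance in Theorem \ref{main} is one of
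the Fourier metrics of Gabetta, Toscani and Wennberg \cite{GTW}. Lemma
\ref{stab} is a version, with a source term, of the contraction and
comparison estimates for Maxwell models in \cite{TV,PT} and
\cite[Section 5]{BCG}; its key inequality also appears in \cite{FPTT}.
Deducing convergence from stability and consistency is the principle of Lax
and Richtmyer \cite{LR}. Tassi \cite{Tas} recently applied it to a linear
nonlocal approximation of \eqref{FP}, with Harris's theorem supplying the
uniformity in time. Our contribution is to combine these tools in the present
problem. No estimate from these papers is used without proof.

\section{Preliminary results}

Let $f_0$ be an even probability density and $\{b_\eps\}$ a grazing family.
As in \cite{FPTT}, $f_\eps\in C^1([0,\infty),L^1(\R))$ denotes the unique
nonnegative solution of \eqref{kac} with kernel $b_\eps$ and datum $f_0$;
see \cite{PT} and \cite[Section 2]{FPTT}. At each time it is an even
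probability density. We shall use only that $\widehat f_\eps$ is even in
$\xi$, is bounded by $1$, is continuous together with
$\partial_t\widehat f_\eps$, and solves \eqref{kacF}.

It is convenient to work with $x=|\xi|^q$. Set
\[
u_0(x)=\widehat f_0(x^{1/q}),\qquad
u_\eps(x,t)=\widehat f_\eps(x^{1/q},t),\qquad x\ge0 .
\]
As $(1+p)q=2$, equation \eqref{kacF} becomes
$\partial_tu_\eps=Q_\eps(u_\eps)$, where
\begin{equation}\label{Q}
Q_\eps(w)(x)=2\int_0^{\pi/2}b_\eps(\theta)
\bigl[w(x\cos^2\theta)\,w(x\sin^2\theta)-w(x)\bigr]\dd\theta .
\end{equation}
The parameter $p$ has disappeared. Moreover, the values of $Q_\eps(w)$ on an
interval $[0,R]$ depend only on the values of $w$ on that interval.

\section{Convergence to the fractional Fokker--Planck equation}

A formal computation identifies the limit. If $w(0)=1$ and $w'(0)=-\alpha$,
the bracket in \eqref{Q} is close to $-x\sin^2\theta\,(\alpha w+w')(x)$ for
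small $\theta$. By (c) one expects the equation
$\partial_tu=-2\alpha xu-2x\,\partial_xu$, which is \eqref{FP} in the
variable $x$. The solution of \eqref{FP} with datum $f_0$ is given by
\begin{equation}\label{sol}
\widehat f(\xi,t)=\widehat f_0\bigl(\xi e^{-(1+p)t}\bigr)\,
e^{-\alpha|\xi|^q(1-e^{-2t})},
\end{equation}
that is, with $u(x,t)=\widehat f(x^{1/q},t)$,
\[
u(x,t)=u_0(xe^{-2t})\,e^{-\alpha x(1-e^{-2t})}.
\]
Here is the main theorem of \cite{FPTT} (Theorem 5 of the arXiv version).
Note that $q-1=(1-p)/(1+p)$.

\begin{theo}\label{main}
Let $0<p\le1$, let $\{b_\eps\}$ be a grazing family, and let $f_0$ be an
even probability density such that
\begin{enumerate}[A)]
\item $(1-\widehat f_0(\xi))/\xi^q$ tends to a limit $\alpha>0$ as
$\xi\to0^+$;
\item $\widehat f_0$ is differentiable on $(0,\infty)$ and, for some
$\delta\in(0,1)$, the function $\xi^{1-q}\partial_\xi\widehat f_0(\xi)$ is
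uniformly $\delta$-H\"older continuous on each interval $(0,R]$.
\end{enumerate}
Then the Kac solutions $f_\eps$ and the Fokker--Planck solution \eqref{sol}
satisfy
\[
\lim_{\eps\to0}\ \sup_{t\ge0,\ \xi\ne0}
\frac{|\widehat f_\eps(\xi,t)-\widehat f(\xi,t)|}{|\xi|^q}=0 .
\]
\end{theo}

The proof rests on two lemmas, in which $R>0$ is fixed and $(x,t)$ ranges
over $[0,R]\times[0,\infty)$. The first says that the Kac equation does not
amplify errors.

\begin{lem}[Stability]\label{stab}
Let $w$ and $\partial_tw$ be continuous, with $|w|\le1$. Suppose that, for
some $D\in C^1([0,\infty))$,
\[
|u_0(x)-w(x,0)|\le xD(0),\qquad |Q_\eps(w)-\partial_tw|\le xD'(t).
\]
Then $|u_\eps(x,t)-w(x,t)|\le xD(t)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{stab}]
Put $z=u_\eps-w$, $\sigma=2\int_0^{\pi/2}b_\eps\dd\theta$, and
\[
m(t)=\max_{0\le x\le R}\bigl(|z(x,t)|-xD(t)\bigr)_+ .
\]
The function $m$ is continuous, and $|z|\le xD+m$. Because $u_\eps$ and $w$
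are bounded by $1$ and $\cos^2\theta+\sin^2\theta=1$,
\begin{align*}
|\partial_tz+\sigma z|
&\le2\int_0^{\pi/2}b_\eps(\theta)
\bigl(|z(x\cos^2\theta,t)|+|z(x\sin^2\theta,t)|\bigr)\dd\theta+xD'\\
&\le x\,(\sigma D+D')+2\sigma m .
\end{align*}
Multiplying by $e^{\sigma t}$, integrating in time and using
$|z(x,0)|\le xD(0)$, we get
\[
e^{\sigma t}\bigl(|z(x,t)|-xD(t)\bigr)
\le2\sigma\int_0^te^{\sigma s}m(s)\dd s .
\]
Hence $e^{\sigma t}m(t)\le2\sigma\int_0^te^{\sigma s}m(s)\dd s$, and
$m\equiv0$ by Gronwall's lemma.
\end{proof}

The second lemma says that the explicit Fokker--Planck solution almost solves
the Kac equation.

\begin{lem}[Consistency]\label{cons}
Let $w_0\in C^1([0,R])$ satisfy $|w_0|\le1$, $w_0(0)=1$ and
$w_0'(0)=-\alpha$. Set
\[
g(y)=e^{\alpha y}w_0(y),\qquad
w(x,t)=e^{-\alpha x}g(xe^{-2t})=w_0(xe^{-2t})\,e^{-\alpha x(1-e^{-2t})},
\]
and let $\omega$ be the modulus of continuity of $g'$ on $[0,R]$. Then
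$|w|\le1$ and
\[
|Q_\eps(w)-\partial_tw|\le4xe^{-2t}\,\omega(Rd_\eps^2).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{cons}]
The bound $|w|\le1$ is clear. Write $y=xe^{-2t}$ and $h=y\sin^2\theta$.
Condition (c) reads $\int_0^{\pi/2}b_\eps\,h\dd\theta=y$, and
$\partial_tw=-2e^{-\alpha x}yg'(y)$. Therefore
\begin{equation}\label{res}
Q_\eps(w)-\partial_tw=2e^{-\alpha x}\int_0^{\pi/2}b_\eps(\theta)
\bigl[g(y-h)g(h)-g(y)+hg'(y)\bigr]\dd\theta .
\end{equation}
The bracket is the sum of $g(y-h)-g(y)+hg'(y)$ and $g(y-h)\,(g(h)-1)$. We
have $g(0)=1$, $g'(0)=0$ and $|g(y-h)|\le e^{\alpha x}$. By the mean value
theorem, each of the two terms is thus at most $e^{\alpha x}h\,\omega(h)$ in
absolute value. By (b), $h\le Rd_\eps^2$ wherever $b_\eps\ne0$. So
\eqref{res} is bounded in absolute value by
\[
4\,\omega(Rd_\eps^2)\int_0^{\pi/2}b_\eps\,h\dd\theta
=4y\,\omega(Rd_\eps^2).\qedhere
\]
\end{proof}

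\begin{proof}[Proof of Theorem \ref{main}]
Assumption A) says that $u_0'(0)=-\alpha$. By B), the derivative
$u_0'(x)=q^{-1}\xi^{1-q}\partial_\xi\widehat f_0(\xi)$, where $\xi=x^{1/q}$,
is continuous for $x>0$ and has a limit as $x\to0^+$. This limit equals
$u_0'(0)$ by the mean value theorem, so $u_0\in C^1([0,\infty))$.

Fix $R>0$ and apply Lemma \ref{cons} with $w_0=u_0$, so that $w=u$. Lemma
\ref{stab}, with $D(t)=2(1-e^{-2t})\,\omega(Rd_\eps^2)$, then gives
\begin{equation}\label{bound}
|u_\eps(x,t)-u(x,t)|\le2x\,\omega(Rd_\eps^2),\qquad0\le x\le R,\quad t\ge0 .
\end{equation}
For $x>R$ we have $|u_\eps-u|\le2\le2x/R$. Since $\omega$ does not depend on
$\eps$ and $d_\eps\to0$,
\[
\limsup_{\eps\to0}\ \sup_{t\ge0,\ x>0}\frac{|u_\eps(x,t)-u(x,t)|}{x}
\le\frac2R .
\]
Letting $R\to\infty$ proves the theorem.
\end{proof}

\begin{rem}
Under B), $g'$ is H\"older continuous of order $\delta/q$ on $[0,R]$. By
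\eqref{bound}, on each bounded set of frequencies the quotient in Theorem
\ref{main} is $O\bigl(d_\eps^{(1+p)\delta}\bigr)$, uniformly in time.
\end{rem}

\section{Initial data without H\"older regularity}

Assumption A) alone says that $f_0$ belongs to the domain of normal
attraction of $M_p$. This is the condition under which Bassetti, Ladelli and
Regazzini \cite{BLR} study the relaxation to equilibrium for a constant
kernel. Since Lemma \ref{stab} allows an error at time zero, it is also enough
for the grazing limit.

\begin{prop}\label{rough}
Theorem \ref{main} remains true without assumption B).
\end{prop}

\begin{proof}
Fix $R>0$ and write $u_0(x)=1-xk(x)$. By A), $k$ is continuous on $[0,R]$
with $k(0)=\alpha$. As $f_0$ is a density, $|u_0(x)|<1$ for $x>0$. Hence
$\min k>0$ and $\max xk(x)<2$ on $[0,R]$.

Given $\eta>0$, the Weierstrass theorem provides a polynomial $P$ with
$P(0)=\alpha$ and $|P-k|\le\eta$ on $[0,R]$. If $\eta$ is small, then
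$0\le xP(x)\le2$ there, so Lemma \ref{cons} applies to $w_0(x)=1-xP(x)$.
Let $w$ and $\omega$ be as in that lemma. The explicit formulas for $u$ and
$w$ give $|u-w|\le\eta x$. Lemma \ref{stab}, with
$D(t)=\eta+2(1-e^{-2t})\,\omega(Rd_\eps^2)$, then yields
\[
|u_\eps-u|\le2x\bigl(\eta+\omega(Rd_\eps^2)\bigr),\qquad
0\le x\le R,\quad t\ge0 .
\]
For $x>R$ we again have $|u_\eps-u|\le2x/R$. Now let $\eps\to0$, then
$\eta\to0$, and finally $R\to\infty$.
\end{proof}

This does enlarge the class of data, for every $p\in(0,1]$. Let $\psi$ be an
even probability density with a finite moment of order $q$ and no finite
moment of higher order, and define $f_0$ by
$\widehat f_0(\xi)=\frac12\bigl(e^{-2\alpha|\xi|^q}+\widehat\psi(\xi)\bigr)$.
By dominated convergence $1-\widehat\psi(\xi)=o(|\xi|^q)$, so A) holds. If B)
held too, we would have $1-\widehat\psi(\xi)=O(|\xi|^{q+\delta})$ near the
origin. The identity
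\[
\int_\R|v|^r\psi(v)\dd v
=C_r\int_0^\infty\frac{1-\widehat\psi(\xi)}{\xi^{1+r}}\dd\xi,
\qquad0<r<2,
\]
would then give $\psi$ a finite moment of some order $r>q$, a contradiction.

\end{document}
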